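# A short proof of the Perepechko–Regeta theorem on automorphism groups consisting of algebraic elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perepechko and Regeta proved that if every element of $\mathrm{Aut}^\circ(X)$ is algebraic, then this group is nested and is the semidirect product of a torus and an abelian unipotent group. We give a short proof from standard facts. The hypothesis implies that the velocities of algebraic families of automorphisms form a vector space of locally finite derivations. Elementary algebra identifies this space, and a dimension count recovers the group.

## 1. Introduction

Let $k$ be an uncountable algebraically closed field of characteristic zero, and let $X$ be an affine variety over $k$. As in [PR23] and [P26], we take $X$ irreducible; §4.1 shows that this is not necessary.

An automorphism of $X$ is *algebraic* if it lies in an algebraic subgroup of the ind-group $\mathrm{Aut}(X)$. It is *unipotent* if it is trivial or lies in a $\mathbb G_a$-subgroup. Let $\mathcal U(X)$ be the group generated by the unipotent elements. An ind-group is *nested* if it has an admissible filtration by algebraic subgroups.

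**Theorem 1** (Perepechko–Regeta [PR24, Theorem 1.1]). *The following are equivalent.*

1. *All elements of $\mathrm{Aut}^\circ(X)$ are algebraic.*
2. *$\mathrm{Aut}^\circ(X)$ is a closed nested ind-subgroup of $\mathrm{Aut}(X)$.*
3. *$\mathrm{Aut}^\circ(X)=T\ltimes\mathcal U(X)$, where $T$ is a maximal torus of $\mathrm{Aut}(X)$, and $\mathcal U(X)$ is abelian and consists of all unipotent elements of $\mathrm{Aut}(X)$.*

### Previous proofs

I know of two proofs in arbitrary dimension. Both rest on the main theorem of [PR23], which concerns the group $\mathrm{Aut}_{\rm alg}(X)$ generated by all connected algebraic subgroups. It says that $\mathrm{Aut}_{\rm alg}(X)$ consists of algebraic elements exactly when $\mathcal U(X)$ is abelian, and that it is then closed and equal to $T\ltimes\mathcal U(X)$.

- The original proof [PR24] passes from $\mathrm{Aut}_{\rm alg}(X)$ to $\mathrm{Aut}^\circ(X)$ by studying preimages of algebraic subgroups under the power maps $g\mapsto g^d$.
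- Perepechko [P26] recently proved a stronger result: $\mathrm{Aut}^\circ(X)=\mathrm{Aut}_{\rm alg}(X)$ whenever $\mathcal U(X)$ is abelian, even over a countable algebraically closed field of characteristic zero. He analyses the poles of curves of automorphisms and corrects them by a torus acting on an associated graded algebra. We do not reprove this stronger result.

### What is new

Our proof of Theorem 1 does not pass through $\mathrm{Aut}_{\rm alg}(X)$ and uses no result of these three papers. The new step is to differentiate hypothesis (1) at the outset (Lemma 1). We then work inside a *vector space* of locally finite derivations, so sums and weight components are automatically locally finite. A rank computation (Lemma 4) returns to the group. This removes:

- the construction of a non-algebraic automorphism through formal completions [PR23, §3];
- the proof that subtracting a locally nilpotent derivation preserves local finiteness, and the induction on weight polytopes [PR23, 4.1–4.3];
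- the degree estimates showing that $T\ltimes\mathcal U(X)$ is closed [PR23, 4.4];
- the power-map theorem of [PR24, §3], or the pole analysis of [P26].

The method also applies to closed connected subgroups of $\mathrm{Aut}(X)$. Together with a theorem of Belabbas, it answers a question of Furter and Kraft for these groups (§4.2).

Several ideas are borrowed. The test derivation $y^2\partial_x+x^2\partial_y$ in Lemma 2 and the weight-zero argument in Lemma 3 come from [PR23]. Obtaining locally nilpotent derivations from weight components is a device used in [FZ]. Our velocities are the classical logarithmic derivatives, applied to ind-groups in [P26] and [PZ].

## 2. Standard facts and velocities

Put $A=\mathcal O(X)$ and fix algebra generators $x_1,\dots,x_r$. We identify $\mathrm{Aut}(X)$ with $\mathrm{Aut}_k(A)$ and write $G=\mathrm{Aut}^\circ(X)$. An operator $D$ on $A$ is *locally finite* if $f,Df,D^2f,\dots$ span a finite-dimensional space for each $f\in A$. We abbreviate "locally nilpotent derivation" to LND.

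Besides basic algebraic geometry, we use the following standard facts.

**(A)** A map $s\mapsto g_s$ from a variety $S$ to $\mathrm{Aut}(X)$ is a morphism exactly when the corresponding map $S\times X\to X$ is one [FK, 5.1.1]. In that case each $f\in A$ has a finite expansion
$$g_sf=\sum_i c_i(s)f_i,\qquad c_i\in\mathcal O(S),\quad f_i\in A.$$
In particular, algebraic elements are locally finite. The image in $\mathrm{Aut}(X)$ of an algebraic group acting on $X$ is a closed algebraic subgroup.

**(B)** The subgroup $G$ is closed. Like every connected affine ind-group, it has an admissible filtration by irreducible closed algebraic subsets containing $1$ [FK, 1.6.3, 2.2.1, 2.2.3].

**(C)** Since $k$ is uncountable, an irreducible variety is not a countable union of proper closed subsets [FK, 1.3.1].

**(D)** The $\mathbb G_a$-actions on $X$ are the maps $t\mapsto\exp(t\partial)$ with $\partial$ an LND. If $a\in\ker\partial$, then $a\partial$ is again an LND. If $\partial\ne0$, then inverting the nonzero elements of $\ker\partial$ turns $A$ into a polynomial ring $K[z]$ over $K=\mathrm{Frac}(\ker\partial)$ [Fr, Chapter 1].

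**(E)** Actions of a torus $T$ on $X$ correspond to gradings $A=\bigoplus A_\mu$ by its character lattice. Every derivation is then a finite sum of derivations $\delta_\chi$ with $\delta_\chi A_\mu\subset A_{\mu+\chi}$. Conjugation by $t\in T$ multiplies $\delta_\chi$ by $\chi(t)$. A torus acting faithfully has dimension at most $\dim X$, so maximal tori exist.

### Velocities

A *family* is a morphism $g\colon S\to G$ with $S$ a smooth irreducible variety. For $v\in T_sS$, define $\dot gf=\sum_i dc_i(v)f_i$ in the notation of (A). By the Leibniz rule,
$$\delta=g_s^{-1}\dot g$$
is a derivation of $A$. We call it the *velocity* of $g$ in the direction $v$. Left translation of a family does not change its velocities, so when studying a single velocity we may assume $g_s=1$.

The velocities of one family span a finite-dimensional space. Indeed, a derivation is determined by its values on $x_1,\dots,x_r$. These values lie in a fixed finite-dimensional space, by (A) applied to $g$ and $g^{-1}$.

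Suppose families $g$ and $h$ have velocities $\delta$ and $\eta$ in directions $v\in T_sS$ and $v'\in T_{s'}S'$. The product family on $S\times S'$ then has velocity
$$h_{s'}^{-1}\,\delta\,h_{s'}+\eta \tag{$*$}$$
in the direction $(v,v')$.

Let $\mathfrak g$ be the set of all velocities of all families. By $(*)$, **$\mathfrak g$ is a vector space stable under conjugation by $G$**. It contains every LND, by (D), and the Lie algebra of every torus in $\mathrm{Aut}(X)$.

## 3. Proof of Theorem 1

In Lemmas 1–4 we assume that all elements of $G$ are algebraic.

**Lemma 1.** *Every $\delta\in\mathfrak g$ is locally finite.*

*Proof.* Let $\delta$ be the velocity of $g\colon S\to G$ in a direction $v\in T_{s_0}S$, with $g_{s_0}=1$. Fix $f\in A$, and write $A$ as an increasing union of finite-dimensional subspaces $E_1\subset E_2\subset\cdots$. The sets
$$\{s\in S:\ g_s^{\,j}f\in E_n\text{ for all }j\ge0\}$$
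are closed. They cover $S$ because every $g_s$ is locally finite. By (C), one of them equals $S$. For this $n$,
$$(g_s-1)^jf\in E_n\qquad\text{for all }s\in S\text{ and }j\geq 0.$$

Since $S$ is smooth, there is a formal arc $\operatorname{Spec}k[[t]]\to S$ through $s_0$ with tangent vector $v$. Along it, $g$ becomes an operator $1+t\delta+O(t^2)$ on $A\otimes k[[t]]$, and
$$(g-1)^jf=t^j\delta^jf+O(t^{j+1})$$
lies in $E_n\otimes k[[t]]$. Hence $\delta^jf\in E_n$ for all $j$. ∎

**Lemma 2.** *Any two LNDs $\partial_1,\partial_2$ commute.*

*Proof.* We may assume both are nonzero. Suppose first that one kernel contains the other, say $\ker\partial_1\subset\ker\partial_2$. By (D) applied to $\partial_1$, both extend to $K$-linear LNDs of $K[z]$. Such an LND has the form $P(z)\,d/dz$ with $P$ constant, since otherwise it would send every nonconstant polynomial to a nonconstant one. So $\partial_1$ and $\partial_2$ commute.

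Otherwise, choose $a\in\ker\partial_1\setminus\ker\partial_2$ and $b\in\ker\partial_2\setminus\ker\partial_1$. Take a smooth point $p\in X$ at which $\partial_2a$ and $\partial_1b$ do not vanish. Subtracting constants from $a,b$ and rescaling them, we arrange that
$$a(p)=b(p)=0,\qquad(\partial_2a)(p)=(\partial_1b)(p)=1.$$
Let $\mathfrak m$ be the ideal of $p$. The classes $x,y\in\mathfrak m/\mathfrak m^2$ of $a,b$ are linearly independent, as pairing with $\partial_1,\partial_2$ at $p$ shows. They are therefore algebraically independent in the polynomial ring $\mathrm{gr}_{\mathfrak m}A$.

The derivation $\delta=a^2\partial_1+b^2\partial_2$ is a sum of two LNDs, so it lies in $\mathfrak g$. It maps $\mathfrak m^j$ into $\mathfrak m^{j+1}$, and so induces a derivation $\Delta$ of degree one on $\mathrm{gr}_{\mathfrak m}A$, with
$$\Delta x=y^2,\qquad\Delta y=x^2.$$
By induction, $\Delta^jx$ is a form of degree $j+1$ in $x,y$ whose coefficients sum to $j!\neq0$. Thus $\delta^ja$ vanishes at $p$ to order exactly $j+1$. The functions $\delta^ja$ are then linearly independent, contradicting Lemma 1. ∎

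Since the LNDs commute, they form a vector space $\mathfrak u$, stable under conjugation. Hence $\mathcal U(X)=\exp\mathfrak u$ is an abelian normal subgroup, and it consists exactly of the unipotent elements.

Fix any maximal torus $T$, with Lie algebra $\mathfrak t$. Its elements are diagonalizable on $A$, so $T\cap\mathcal U(X)=\{1\}$ and $\mathfrak t\cap\mathfrak u=0$. By (E), every finite subset of $\mathfrak u$ lies in a finite-dimensional $T$-stable subspace $\mathfrak v\subset\mathfrak u$. For such $\mathfrak v$,
$$H_{\mathfrak v}=T\ltimes\exp\mathfrak v$$
is a connected algebraic subgroup of $G$ with Lie algebra $\mathfrak t\oplus\mathfrak v$. This construction uses only that the LNDs commute.

**Lemma 3.** *$\mathfrak g=\mathfrak t\oplus\mathfrak u$.*

*Proof.* Since $\mathfrak g$ is a $T$-stable vector space, it contains the weight components of its elements. So it suffices to show that each $\delta\in\mathfrak g$ of a single weight $\chi$ lies in $\mathfrak t\oplus\mathfrak u$. By Lemma 1, $\delta$ is locally finite.

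Suppose $\chi\ne0$. For $f\in A_\mu$, the functions $\delta^jf$ have distinct weights $\mu+j\chi$. By local finiteness they vanish for large $j$. Thus $\delta\in\mathfrak u$.

Suppose $\chi=0$. The generalized eigenspaces $A^\lambda$ of $\delta$ are $T$-stable. They grade $A$ by the subgroup of $(k,+)$ generated by the eigenvalues. This group is finitely generated because $A$ is, so it is a lattice. The grading therefore defines a torus $T'$ commuting with $T$, and $T'\subset T$ by maximality. The derivation $\sigma$ that acts on $A^\lambda$ as the scalar $\lambda$ lies in $\operatorname{Lie}T'\subset\mathfrak t$. Finally, $\delta-\sigma$ is an LND. ∎

**Lemma 4.** *Every irreducible closed algebraic subset $V\subset G$ containing $1$ lies in some $H_{\mathfrak v}$.*

*Proof.* Let $S$ be the smooth locus of $V$. The velocities of the family $S\hookrightarrow G$ span a finite-dimensional space. By Lemma 3, they lie in $\mathfrak h=\operatorname{Lie}H$ for some $H=H_{\mathfrak v}$. By $(*)$, so do all velocities of the product family $S\times H\to G$.

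Consider the morphism
$$\varphi\colon V\times H\to A^r,\qquad(g,h)\mapsto(ghx_1,\dots,ghx_r),$$
which takes values in a finite-dimensional subspace. Let $Z$ be the closure of its image; it is irreducible. At a point of $S\times H$, the derivative of $\varphi$ in any direction is $(gh\,\delta x_i)_{i}$, where $\delta\in\mathfrak h$ is the corresponding velocity. So $d\varphi$ has rank at most $\dim H$ on the dense open set $S\times H$. In characteristic zero this gives $\dim Z\le\dim H$.

For each $g\in V$, the map $\varphi(g,\cdot)\colon H\to Z$ is injective. Its image is thus constructible of dimension $\dim H$, and contains a dense open subset of $Z$. In particular, the images of $\varphi(g,\cdot)$ and $\varphi(1,\cdot)$ meet. Hence $gh=h'$ for some $h,h'\in H$, and $g\in H$. ∎

**Proof of Theorem 1.**

$(1)\Rightarrow(3)$. By (B) and Lemma 4, $G=T\ltimes\mathcal U(X)$. The assertions about $\mathcal U(X)$ were proved after Lemma 2.

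$(3)\Rightarrow(2)$. Since $\mathcal U(X)$ is abelian, the LNDs commute, so the groups $H_{\mathfrak v}$ are defined. The space $\mathfrak u$ embeds in $A^r$ and so has at most countable dimension. It is therefore the union of a chain $\mathfrak v_1\subset\mathfrak v_2\subset\cdots$ of finite-dimensional $T$-stable subspaces, and $G=\bigcup_nH_{\mathfrak v_n}$. By (C), each member of the filtration in (B) lies in some $H_{\mathfrak v_n}$. Thus the filtration by these algebraic subgroups is admissible. The group $G$ is closed by (B).

$(2)\Rightarrow(1)$ is immediate. ∎

## 4. Complements

### 4.1. Reducible varieties

Theorem 1 also holds for reducible $X$. Irreducibility was used only for the existence of maximal tori and in Lemma 2. A torus preserves each irreducible component, so a faithful one has dimension at most the sum of their dimensions. Thus maximal tori exist.

For Lemma 2, recall that derivations preserve minimal primes in characteristic zero. It suffices to show that $\partial_1,\partial_2$ commute on each component $Y$. If one of their kernels in $\mathcal O(Y)$ contains the other, the first paragraph of that proof applies.

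Otherwise take $a'\in\mathcal O(Y)$ with $\partial_1a'=0\ne\partial_2a'$. Let $I\subset A$ be the ideal of the union of the other components. It is stable under derivations, and restriction identifies it with a nonzero ideal of $\mathcal O(Y)$. By local nilpotence there is a nonzero $c\in I\cap\ker\partial_1$. Both $c$ and $ca'$ lie in $I\cap\ker\partial_1$, and $\partial_2$ cannot kill both on $Y$. This gives $a\in A$ with $\partial_1a=0$ and $(\partial_2a)|_Y\ne0$. Construct $b$ symmetrically, and finish as in Lemma 2 at a general point $p\in Y$.

### 4.2. Closed connected subgroups

Furter and Kraft ask whether a connected ind-group consisting of locally finite elements is nested [FK, Question 9.4.3]. For closed subgroups of $\mathrm{Aut}(X)$, Lemma 1 reduces this to the following result from a preprint of Belabbas. It is used only in this subsection.

> [B, Theorem A and its corollaries]. Let $A$ be a finitely generated commutative algebra over a field of characteristic zero, and let $L\subset\mathrm{Der}(A)$ be a Lie algebra of locally finite derivations. For every finite subset $F\subset L$, each element of $A$ lies in a finite-dimensional $F$-stable subspace.

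**Theorem 2.** *A closed connected subgroup $G\subset\mathrm{Aut}(X)$ consisting of algebraic elements is nested.*

*Proof.* Define $\mathfrak g$ using families in this group $G$. It is again a vector space stable under conjugation by $G$, and Lemma 1 holds with the same proof. It is also a Lie algebra. Indeed, let $\eta\in\mathfrak g$, and let $g$ have velocity $\delta$ at a point where $g_s=1$. The morphism $s\mapsto g_s\eta g_s^{-1}$ takes values in a finite-dimensional subspace of $\mathfrak g$, and its corresponding derivative is $[\delta,\eta]$.

Let $V$ be a member of a filtration of $G$ as in (B). The velocities of its smooth locus span a finite-dimensional subspace of $\mathfrak g$. By Belabbas's theorem, they all preserve some finite-dimensional subspace $W\subset A$ containing $x_1,\dots,x_r$.

The morphism $g\mapsto gW$ from $V$ to a Grassmannian has zero differential on the smooth locus, because $\dot gW=g\delta W\subset gW$. It is therefore constant, with value $W$. So $V$ lies in $\{g\in G:gW=W\}$. This subgroup is closed, and its elements and their inverses have bounded degree, so it is algebraic.

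Consequently, the closures of the groups generated by the successive members $V$ are algebraic subgroups. They form an admissible filtration of $G$. ∎
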